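\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A short proof of the Akbary--Aygin bound]{A short proof of the Akbary--Aygin bound for orders of Eisenstein series at cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a prime power and let $f$ be a modular form that is a rational linear combination of the Eisenstein series $E_k(tz)$, $t\mid N$, and does not come from a lower level. Akbary and Aygin bounded the number of zeros of $f$ at the cusps of $\Gamma_0(N)$ independently of $k$. We give a short proof of their bound and remove its exception at level $4$. We then deduce their restriction on the weight and level of an eta quotient of this form, without an algorithmic search.
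\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k\geq 2$ is even, $z$ lies in the upper half-plane, and $q^{\alpha}:=e^{2\pi i\alpha z}$. Put
\[
E_k(z):=\kappa+\sum_{n\geq 1}\sigma_{k-1}(n)q^n,\qquad \kappa:=-\frac{B_k}{2k}\neq 0,
\]
with the usual notation for Bernoulli numbers and divisor sums. Let $\mathcal{E}_k(N)$ consist of the functions
\begin{equation}\label{f}
f(z)=\sum_{t\mid N}r_tE_k(tz),\qquad r_t\in\mathbb{Q},\qquad\text{where }\sum_{t\mid N}\frac{r_t}{t}=0\text{ if }k=2.
\end{equation}
Thus $\mathcal{E}_2(N)$ is spanned by the differences $E_2(z)-tE_2(tz)$. The functions \eqref{f} are modular forms of weight $k$ on $\Gamma_0(N)$. Familiar examples are supplied by Jacobi's theorems on sums of four and eight squares:
\begin{align}
\Big(\sum_{n\in\mathbb{Z}}q^{n^2}\Big)^4&=8E_2(z)-32E_2(4z),\notag\\
\Big(\sum_{n\in\mathbb{Z}}q^{n^2}\Big)^8&=16E_4(z)-32E_4(2z)+256E_4(4z).\label{eight}
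\end{align}

Following Akbary and Aygin \cite{AA}, we discard the forms that come from a lower level. Let $\mathcal{P}_k(N)$ be the set of nonzero $f\in\mathcal{E}_k(N)$ that cannot be written as $g(z)$ or $g(\delta z)$ with $1<\delta\mid N$ and $g\in\mathcal{E}_k(N/\delta)$. We write $R(N)$ for a set of representatives of the cusps of $\Gamma_0(N)$, and $v_s(f)$ for the order of $f$ in the local parameter at the cusp $s$. For a prime $p$ the number of cusps is
\begin{equation}\label{count}
\#R(1)=1,\qquad \#R(p^m)=p^{\lfloor m/2\rfloor}+p^{\lfloor (m-1)/2\rfloor}\quad(m\geq 1).
\end{equation}
Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{bound}
Let $N=p^m$ with $p$ prime and $m\geq 0$, and let $f\in\mathcal{P}_k(N)$. Then
\[
\sum_{s\in R(N)}v_s(f)<\#R(N).
\]
Moreover, $v_s(f)\leq 1$ at every cusp $s$, unless $N=4$ and $f$ is a multiple of
\begin{equation}\label{exc}
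E_k(z)-2E_k(2z)+2^kE_k(4z),
\end{equation}
in which case the orders at $1$, $1/2$, $1/4$ are $0$, $2$, $0$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $N\neq 4$ this is \cite[Theorem 1.1 and Remarks 1.2(1)]{AA}. For $N=4$ the bound in \cite{AA} is $\sum_s v_s(f)<4$, and ours is $\sum_s v_s(f)<3$.
\item The form \eqref{exc} belongs to $\mathcal{P}_k(4)$ for every even $k\geq 4$, so the bound at level $4$ is now sharp. For $k=4$ it is proportional to \eqref{eight}.
\end{enumerate}
\end{remarks}

The only earlier proof that we know is the one in \cite{AA}. It starts from an expansion of $E_k(tz)$ at a cusp $a/c$ for arbitrary $t$ and $c$. For each $t$ one solves a B\'ezout equation and factors a matrix of determinant $t$, which produces a root of unity expressed through the solution. The exponents of the resulting double series are then sorted into four cases. A similar expansion had been used by Aygin \cite[Section 2]{Ay} to bound the orders at squarefree levels.

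We avoid the general expansion by cutting the sum \eqref{f} at $t=c$. Since $N$ is a prime power, the terms with $t\leq c$ have level dividing $c$, so they behave at $a/c$ as they do at $\infty$. The terms with $t>c$ have period $1/c$, so they behave at $a/c$ as they do at $0$. The first nonconstant term of each part can be read off, and it remains to ask whether these two terms cancel. The same formula shows that $f$ is not a cusp form.

Two ideas are retained from \cite[Section 3]{AA}. One is to detect $r_1$ or $r_N$ in the first Fourier coefficient at a cusp, going one coefficient further at level $4$; its squarefree analogue is already in \cite[Section 2]{Ay}. The other is to rule out cancellation by a root of unity that is not real. The identity $Mz=a/c-1/(c(cz+d))$, which we use to move a cusp to $0$, is classical and is familiar from the circle method.

The motivation for Theorem \ref{bound} comes from \emph{eta quotients}, the finite products $\prod_t\eta(tz)^{e_t}$ with $e_t\in\mathbb{Z}$, where $\eta(z)=q^{1/24}\prod_{n\geq1}(1-q^n)$. Choi, Kim and Lim \cite{CKL} determined, at squarefree levels, the eta quotients whose derivative is a constant multiple of an eta quotient. Aygin and Toh \cite{AT} related this problem at any level $N$ to that of finding the eta quotients in $\mathcal{E}_2(N)$. Its solution at prime power levels rests on the next statement, which is \cite[Theorem 1.3]{AA}.

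\begin{theorem}\label{eta}
Let $N=p^m$ with $p$ prime and $m\geq 0$. If $\mathcal{P}_k(N)$ contains an eta quotient, then
\[
(k,N)\in\{(2,4),\,(2,8),\,(2,9),\,(2,16),\,(4,2),\,(4,4)\}.
\]
\end{theorem}

In \cite{AA}, thirteen further pairs are eliminated by running the algorithms of \cite{AT}. Our argument leaves only two further pairs, and the residue theorem excludes both. We do not revisit the explicit lists of eta quotients or the results on second derivatives in \cite{AA}.

The paper is arranged as follows. In Section \ref{sec2} we recall the standard facts that we need and transform the two parts of $f$. Section \ref{sec3} contains the proofs of Theorems \ref{bound} and \ref{eta}.

\section{The two parts of $f$ at a cusp $a/c$}\label{sec2}

From now on $N=p^m$, and $t$ runs over the positive divisors of $N$. For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$ we put $(f|M)(z):=(cz+d)^{-k}f(Mz)$. We use two textbook facts. The first is the transformation law
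\begin{equation}\label{law}
E_k(Mz)=(cz+d)^kE_k(z)+\varepsilon\,c(cz+d),
\end{equation}
where $\varepsilon=i/(4\pi)$ if $k=2$ and $\varepsilon=0$ otherwise \cite[Corollary 5.2.17]{CS}.

The second is the description of the cusps of $\Gamma_0(N)$, which also gives \eqref{count}; see \cite[Section 6.3, especially Corollary 6.3.24]{CS}. Every cusp has a representative $a/c=M\infty$ with $0<c\mid N$, and its width is $h=N/\gcd(c^2,N)$. By definition, $v_{a/c}(f)$ is the order of $f|M$ as a power series in $q^{1/h}$. As $N$ is a prime power,
\begin{equation}\label{width}
1/h=\min(1,\,c^2/N).
\end{equation}

\begin{lemma}\label{split}
Let $f$ be as in \eqref{f}, and let $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$ with $0<c\mid N$. Then
\begin{equation}\label{two}
(f|M)(z)=\sum_{t\leq c}r_tE_k(tz)+\sum_{t>c}r_t\Big(\frac{c}{t}\Big)^kE_k\Big(\frac{c(cz+d)}{t}\Big).
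\end{equation}
\end{lemma}

\begin{proof}
Put $w=cz+d$. If $t\leq c$, then $t\mid c$ and $t\cdot Mz$ is the image of $tz$ under $\left(\begin{smallmatrix}a&bt\\c/t&d\end{smallmatrix}\right)\in\SL_2(\mathbb{Z})$. Hence \eqref{law} gives
\[
E_k(t\cdot Mz)=w^kE_k(tz)+\varepsilon\,\frac{cw}{t}.
\]
If $t>c$, then $c\mid t$, so $t\cdot Mz=at/c-t/(cw)$ differs from $-t/(cw)$ by an integer. Hence \eqref{law}, for the map $z\mapsto-1/z$, gives
\[
E_k(t\cdot Mz)=\Big(\frac{cw}{t}\Big)^kE_k\Big(\frac{cw}{t}\Big)+\varepsilon\,\frac{cw}{t}.
\]
Multiply by $w^{-k}r_t$ and sum over $t$. The last terms drop out because $\varepsilon\sum_t r_t/t=0$.
\end{proof}

\section{Proofs of Theorems \ref{bound} and \ref{eta}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{bound}]
If $N=1$, then $f=r_1E_k$ has a nonzero constant term and we are done. Let $N>1$. Then $r_1r_N\neq 0$, since otherwise $f(z)$ would be $g(pz)$ or $g(z)$ with $g\in\mathcal{E}_k(N/p)$.

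The constant terms of \eqref{two} for $c=N$ and for $c=N/p$ differ by $\kappa(1-p^{-k})r_N\neq 0$. Thus $v_s(f)=0$ for some cusp $s$, and the theorem follows if all the orders are at most $1$.

Suppose then that $v_{a/c}(f)\geq 2$, where $0<c\mid N$. The lowest nonconstant terms of the two sums in \eqref{two} are
\[
r_1\,q\qquad\text{and}\qquad r_N\,(c/N)^k\,e^{2\pi i cd/N}\,q^{c^2/N},
\]
the second being absent if $c=N$. By \eqref{width}, the smallest exponent present is $1/h$. Since $q^{1/h}$ does not occur in $f|M$, both terms must be present and must cancel. That is,
\[
N=c^2\qquad\text{and}\qquad e^{2\pi i d/c}=-c^kr_1/r_N.
\]
As $\gcd(c,d)=1$, this exhibits a primitive $c$-th root of unity that is real, with $c>1$. Therefore $c=2$, $N=4$ and $r_4=2^kr_1$. Now $d$ is odd, and \eqref{two} reads
\begin{align*}
(f|M)(z)&=r_1\big(E_k(z)+E_k(z+\tfrac12)\big)+r_2E_k(2z)\\
&=(2r_1+r_2)(\kappa+q^2)+2^kr_1q^2+O(q^4).
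\end{align*}
The constant term vanishes, so $r_2=-2r_1$. Hence $v_{a/c}(f)=2$ and $f$ is $r_1$ times the form \eqref{exc}. At the other two cusps, $1$ and $1/4$, formula \eqref{two} gives the nonzero constant terms $\kappa r_1(1-2^{-k})$ and $\kappa r_1(2^k-1)$. So the sum of the orders is $2<3=\#R(4)$.
\end{proof}

For the application we use two more standard facts about a nonzero modular form $f$ of weight $k$ on $\Gamma_0(N)$; see \cite[Chapter 3]{DS}. If $f$ has no zeros in the upper half-plane, the valence formula says that $\sum_{s\in R(N)}v_s(f)=k\mu/12$, where $\mu$ is the index of $\Gamma_0(N)$ in $\SL_2(\mathbb{Z})$. If $k=2$, then $f(z)\,dz$ defines a differential on the compact Riemann surface $X_0(N)$ that is holomorphic away from the cusps and has order $v_s(f)-1$ at each cusp $s$.

\begin{proof}[Proof of Theorem \ref{eta}]
Let $f\in\mathcal{P}_k(N)$ be an eta quotient. It has no zeros in the upper half-plane, so by Theorem \ref{bound} the number $k\mu/12$ is a positive integer smaller than $\#R(N)$. In particular $m\geq 1$, and so $\mu=p^{m-1}(p+1)$. By \eqref{count} we obtain the following possibilities.
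\[
\begin{array}{l|l|l}
m&\text{condition}&(k,N)\\ \hline
1&k(p+1)=12&(2,5),\ (4,2)\\
2n,\ n\geq1&kp^n<12&(2,4),\ (2,9),\ (2,16),\ (2,25),\ (4,4)\\
2n+1,\ n\geq 1&kp^n(p+1)<24&(2,8)
\end{array}
\]
It remains to exclude $(2,5)$ and $(2,25)$. Here $k\mu/12$ equals $1$ and $5$ respectively, while $\#R(N)$ equals $2$ and $6$. All the orders are at most $1$ by Theorem \ref{bound}, so in both cases $f$ is nonzero at exactly one cusp. Then $f(z)\,dz$ has exactly one pole on $X_0(N)$, and that pole is simple. This contradicts the residue theorem.
\end{proof}

\end{document}
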